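\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,array,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\half}{\tfrac12}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fI}{\mathfrak{i}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Cl}{\mathrm{C}\ell}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
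\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\eL}{\mathcal{L}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Simple Killing superalgebras]{A geometric construction of $E_6$,
  $E_7$ and $G_2$, and the classification of simple Killing
  superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We determine which simple Lie algebras can be built from the Killing
  vectors and Killing spinors of a riemannian manifold.  All five
  exceptional algebras arise from finite quotients of $S^{15}$.  On
  complete manifolds, Killing spinors generate every compact simple Lie
  algebra except $\fg_2$, $\fso_{11}$, $\fso_{13}$, $\fso_{15}$ and
  $\fso_r$ with $r\geq17$.  Without completeness there are no
  exceptions.
\end{abstract}
\maketitle

\section{Introduction}

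The compact simple Lie algebras are $\fsu_r$ ($r\geq2$), $\fsp_r$
($r\geq2$), $\fso_r$ ($r\geq7$) and the five exceptional algebras
$\fg_2$, $\ff_4$, $\fe_6$, $\fe_7$, $\fe_8$.  The last four can be
assembled from spin groups and their spinors \cite{Adams}, and in two
cases Figueroa-O'Farrill \cite{JMF} found a geometric meaning for this.
Adapting a construction from supergravity, he defined a bracket on the
sum $\fk(M)=\fk_0\oplus\fk_1$ of the Killing vector fields and the
Killing spinors of a riemannian spin manifold $M$.  The result is called
the Killing superalgebra, although in this signature the bracket is
skewsymmetric.  The Jacobi identity may fail, but he proved that it holds
on three round spheres, with
\[
  \fk(S^7)\cong\fso_9,\qquad \fk(S^8)\cong\ff_4,\qquad
  \fk(S^{15})\cong\fe_8 .
\]

He asked whether there are further riemannian examples, and whether the
other exceptional algebras can be obtained similarly.  The usual
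spinorial models of $\fe_6$ and $\fe_7$ contain ``R-symmetries'', which
do not act on the sphere, and he saw no such model for $\fg_2$.  Since
then, Moroianu and Semmelmann \cite{MS} have given a conceptual account
of which spin representations define Lie algebras in this way, and
Slupinski and Stanton \cite{SS} have constructed the $E$ series from pure
spinors.  Both papers are algebraic.  On the geometric side, Beckett
\cite{Beckett} has given general conditions for a Killing (super)algebra
to exist.  We know of no earlier classification of the algebras which
occur.

In this paper we answer both questions for simple Lie algebras.
Manifolds are connected and of dimension at least two.

\begin{theorem}\label{thm:whole}
  Let $M$ be a complete riemannian spin manifold with $\fk_1\neq0$.  If
  $\fk(M)$ is a simple Lie algebra, then it is one of
  \begin{gather*}
    \fsu_2,\ \fsu_3,\ \fsu_4,\ \fsu_8,\ \fsu_9,\ \fsu_{16},\qquad
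    \fsp_{2s}\ (s\geq1),\\
    \fso_8,\ \fso_9,\ \fso_{10},\ \fso_{16},\qquad
    \ff_4,\ \fe_6,\ \fe_8 .
  \end{gather*}
  Every algebra in this list occurs.
\end{theorem}

For instance, $\fk(S^{15}/2I)\cong\fe_6$ for the diagonal action of the
binary icosahedral group on $\HH^4$.  The algebra $\fe_7$ is absent only
because of an extra isometry: we shall see that
$\fk(S^{15}/\ZZ_3)\cong\fe_7\oplus\RR$.  It is therefore natural to
consider also the part of $\fk(M)$ generated by the spinors.  This is the
\textbf{Killing ideal} $\fI(M)=[\fk_1,\fk_1]\oplus\fk_1$, in the
terminology of \cite{Beckett}.

\begin{theorem}\label{thm:ideal}
  Let $M$ be a complete riemannian spin manifold for which $\fk(M)$ is a
  Lie algebra.  Then $\fI(M)$ has no ideal isomorphic to
  \[
    \fg_2,\quad\fso_{11},\quad\fso_{13},\quad\fso_{15}\quad\text{or}\quad
    \fso_r\ (r\geq17).
  \]
  Every other compact simple Lie algebra is the Killing ideal of a
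  spherical space form.
\end{theorem}

All of these restrictions come from completeness.

\begin{theorem}\label{thm:all}
  Every compact simple Lie algebra is isomorphic to $\fk(M)$ for some
  riemannian spin manifold $M$, not necessarily complete, with
  $\fk_1\neq0$.  For each of the five exceptional algebras, $M$ can be
  taken to be the regular part of an orbifold $S^{15}/\Gamma$ with
  $\Gamma$ finite.
\end{theorem}

Two of our ingredients are well known.  The Killing spinors of a quotient
of a sphere are the invariant spinors, a fact used for example in
\cite{Baer2,dMFGM}; and the exceptional algebras occur as centralisers in
$\fe_8$.  The main work is to find groups which act freely and leave
exactly the right spinors invariant, and to show when no such group
exists.

Section~\ref{sec:alg} collects the algebra we need, including a lemma on
groups acting freely on spheres.  Section~\ref{sec:KSA} expresses the
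Killing superalgebra in terms of holonomy.  Section~\ref{sec:ex} contains
the examples and proves Theorem~\ref{thm:all}.  Section~\ref{sec:no}
proves that the lists in Theorems~\ref{thm:whole} and \ref{thm:ideal} are
complete, and Section~\ref{sec:conc} records what remains open.

\section{Spinorial algebra}\label{sec:alg}

We use standard facts on spinors from \cite{LM}.  By \emph{Cartan's list}
we mean the classification of irreducible compact symmetric pairs with
their isotropy representations \cite[Chapter~7]{Besse}.

\subsection{The model algebra}

Let $n\geq2$ and $N=n+1$.  Let $\fM$ be an irreducible real module of the
Clifford algebra $\Cl_n$, in which $v^2=-|v|^2$.  Give $\fM$ a euclidean
inner product $(-,-)$ for which vectors act skewsymmetrically.  The
elements $\half e_i$ and $\half e_ie_j$ ($i<j$) of $\Cl_n$ span a copy of
$\fso_N$, and declaring them orthonormal defines an invariant inner
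product on it.  Thus $\fM$ is an irreducible $\Spin_N$-module.

For even $N$, let $\fS=\fS_+\oplus\fS_-$ be the complex spinor module of
$\Spin_N$.  Then $\fM_\CC$ is $\fS_\pm$ if $N\equiv0\pmod 8$, is
$\fS_\pm\oplus\fS_\pm$ if $N\equiv4\pmod8$, and is $\fS$ otherwise.  In
the first two cases we are free to choose the chirality.

Define a skewsymmetric bracket on $\fs_N=\fso_N\oplus\fM$ by the bracket
of $\fso_N$, its action on $\fM$, and
\begin{equation}\label{eq:model}
  \langle[\varepsilon_1,\varepsilon_2],\xi\rangle
  =(\xi\varepsilon_1,\varepsilon_2),\qquad
  \xi\in\fso_N,\quad\varepsilon_1,\varepsilon_2\in\fM .
\end{equation}
The inner product on $\fs_N$ is invariant, and $\Spin_N$ acts by
automorphisms.  For $N=8,9,16$ we obtain the Lie algebras $\fso_9$,
$\ff_4$, $\fe_8$ \cite{Adams,JMF}.  For other $N\geq3$ the Jacobi
identity fails, since $\fM$ is not in Cartan's list (see also \cite{MS}).

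For a subgroup $H\subset\Spin_N$, the invariants
$\fs_N^H=\fso_N^H\oplus\fM^H$ form a subalgebra.  If it is a Lie algebra,
it is compact.  When $N=8$ or $16$ it is always a Lie algebra, and we can
identify it from the $\fso_N^H$-module $\fM^H$ by Cartan's list.  For
larger $N$ we use the following observation.

\begin{lemma}\label{lem:rec}
  Let $\fg=\fg_0\oplus\fg_1$ be a compact symmetric pair with an
  invariant inner product.  Suppose that $\fso_N^H$ is isometrically
  isomorphic to an orthogonal sum of ideals $\fg_0\oplus\fn$, where $\fn$
  acts trivially on $\fM^H$ and $\fM^H\cong\fg_1$ as $\fg_0$-modules.
  Then $\fs_N^H\cong\fg\oplus\fn$.
\end{lemma}

\begin{proof}
  Isomorphic orthogonal modules are isometrically isomorphic, and in both
  algebras the bracket of two odd elements is determined by
  \eqref{eq:model}.
\end{proof}

\subsection{Complex and quaternionic spinors}

If $\RR^N$ is a hermitian vector space $V$, then $\fS=\Lambda V$, and the
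two lifts of a unitary transformation $g$ act by
\begin{equation}\label{eq:unitary}
  \pm(\det g)^{-1/2}\Lambda g .
\end{equation}
If $\RR^N=\HH^a$, write its complexification as $E\otimes Q$, where
$E=\CC^{2a}$ and $Q=\CC^2$ are the defining modules of $\Sp(a)$ and
$\Sp(1)$.  The simply connected group $\Sp(a)\times\Sp(1)$ lifts to
$\Spin_{4a}$, and (see \cite{Wang})
\begin{equation}\label{eq:quat}
  \fS=\bigoplus_{l=0}^a\Lambda_0^{a-l}E\otimes\Sym^lQ ,
\end{equation}
where $\Lambda_0$ denotes primitive forms.  In particular, the subspace
on which $e^{it}\in\Sp(1)$ acts by $e^{i\nu t}$ is $\Lambda^{a-|\nu|}E$.
The spinor module of an orthogonal sum of even-dimensional spaces is the
tensor product of their spinor modules.

Suppose that $8\mid N$ and that $H$ contains a lift of $-\id$.  This lift
acts with opposite signs on $\fS_+$ and $\fS_-$, so $\fS^H$ lies in one
of them.  Only that choice of chirality can give $\fM^H\neq0$.  We always
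make it, so that
\begin{equation}\label{eq:chiral}
  \fM^H_\CC=\fS^H .
\end{equation}

\subsection{Groups acting freely on spheres}

A representation of a finite group is \textbf{free} if no element other
than $1$ fixes a nonzero vector.  A \textbf{sign character} is a
homomorphism to $\{\pm1\}$.  We write $2T$, $2O$, $2I$ for the binary
tetrahedral, octahedral and icosahedral groups.

In a group $\Gamma$ with a free representation, abelian subgroups are
cyclic, and an involution acts as $-\id$ and so is central.  We use
Wolf's classification \cite{Wolf} in the form given by Allcock
\cite[Theorem~1.1]{Allcock}.  It says that $\Gamma$ has one of the
following structures, where $A$ and $B$ are cyclic of odd coprime orders
and the elements of prime order in $B$ centralise $A$.
\begin{itemize}
\item[I.] $A\rtimes(B\times T)$, with $T$ a cyclic $2$-group.
\item[II.] $A\rtimes(B\times T)$, with $T$ generalised quaternion.
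\item[III.] $(Q_8\times A)\rtimes(\Theta\times B)$, with $|A|$, $|B|$
  prime to $3$.  Here $\Theta$ is a cyclic $3$-group acting nontrivially
  on $Q_8$, whose elements of order $3$ centralise $A$.
\item[IV.] An extension of index two of a group $\Gamma_0$ of type III by
  an element $\phi$ of order $4$, which acts on $Q_8$ by an outer
  automorphism, inverts $\Theta$ and centralises $B$.
\item[V.] $2I\times(A\rtimes B)$, with $|A|$, $|B|$ prime to $15$.
\item[VI.] An extension of index two of a group $\Gamma_0$ of type V by
  an element $\phi$ of order $4$, which acts on $2I$ by an outer
  automorphism and centralises $B$.
\end{itemize}
In types II--VI the Sylow $2$-subgroups are generalised quaternion.

The next lemma could be extracted from Wolf's tables of representations
\cite[Chapter~7]{Wolf}, but it is easier to check a direct proof.

\begin{lemma}\label{lem:free}
  Let $U$ be an irreducible free complex representation of a group
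  $\Gamma$ of order greater than $2$, and let $Z$ be the centre of
  $\Gamma$.
  \begin{itemize}
  \item[(a)] The degree $d$ of $U$ depends only on $\Gamma$.
  \item[(b)] $U$ is of complex or quaternionic type, and the type depends
    only on $\Gamma$.
  \item[(c)] If $|Z|=2$, then $\det U=1$ and $d$ is a power of $2$.  If
    also $d>2$, then $\Gamma$ has a nontrivial sign character, and
    $U\otimes\sigma\cong U$ for every sign character $\sigma$.
  \item[(d)] If $|Z|=4$ and $d$ is even, then $Z=\langle b^d\rangle$ for
    some $b\in\Gamma$.  On every $U$, the determinant of $b$ is minus the
    scalar by which $b^d$ acts.
  \end{itemize}
\end{lemma}

\begin{proof}
  If $|Z|>2$, then $Z$ acts by nonreal scalars and (b) is clear.  The
  elements of prime order in $B$ are central.  Hence if $Z$ is a
  $2$-group, then $B=1$ and $A$ has no nontrivial central element; by
  coprimality $A$ then lies in the commutator subgroup $\Gamma'$.  Part
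  (d) concerns type I only.  Note also that $\det U$ is trivial on any
  generalised quaternion subgroup, whose irreducible free representations
  lie in $\SU(2)$.

  \emph{Types I and II.}  Here $\Gamma'$ is abelian.  A maximal abelian
  subgroup $C\supset\Gamma'$ is cyclic, normal and its own centraliser.
  The restriction of $U$ to $C$ contains a faithful character, whose
  stabiliser is $C$.  So $U$ is induced from this character,
  $d=[\Gamma:C]$, and all the $U$ are Galois conjugate.  If $U$ is
  self-dual, some $y\in\Gamma$ inverts $C$.  As $|C|>2$, the element $y$
  is not central, so $y^2\neq1$, while $y^2\in C$ equals its own inverse.
  Thus $\langle C,y\rangle$ is binary dihedral, and $U$ is induced from a
  quaternionic representation.  This proves (a) and (b).

  Now let $Z$ be a $2$-group and $d>1$.  In type I, write
  $T=\langle b\rangle$.  Then $d$ is a power of $2$,
  $Z=\langle b^d\rangle$ and $C=A\times Z$.  Since $b$ permutes $d$ lines
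  of $U$ cyclically, $\det b=-b^d$.  Since $C$ is generated by squares,
  all sign characters are trivial on $C$.  This gives (c) and (d).  In
  type II, $\Gamma'=A\times T'$ has index $4$.  So either $d=2$, or $d=4$
  and $C=\Gamma'$.  This gives (c).

  \emph{Types III and V.}  Either $\Gamma$ is $2T\times P$ or
  $2I\times P$ with $P=A\rtimes B$, or $\Gamma$ has type III with
  $|\Theta|>3$.  In the last case put $P=A\rtimes(\Theta\times B)$; then
  $\Gamma$ maps onto both $2T$ and $P$, and the elements of prime order
  in $P$ map trivially to $2T$.  In all cases Clifford theory gives
  $U=Q\otimes U'$.  Here $Q$ is the defining representation of $2T$ or
  one of the two two-dimensional representations of $2I$, and $U'$ is an
  irreducible free representation of $P$.  As $P$ has type I, (a)
  follows.  If $|Z|=2$, then $|\Theta|=3$ in type III and $P=1$, so $U=Q$
  and (b), (c) hold.

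  \emph{Types IV and VI.}  The restriction of $U$ to $\Gamma_0$ contains
  some $U_0=Q\otimes U'$.  If $\phi$ preserves the class of $U_0$, then
  $U$ extends $U_0$, and otherwise $U$ is induced from it.  In type VI,
  $\phi$ exchanges the two choices of $Q$.  In type IV it preserves $Q$,
  and it preserves all or none of the Galois conjugate representations
  $U'$.  This proves (a).

  Let $|Z|=2$.  Then $P$ is cyclic and inverted by $\phi$, and
  $\Gamma_0=\Gamma'$.  (In type IV, $\Theta\subset\Gamma'$ centralises
  $A$.)  So $U'$ is a character $\chi$, and either $d=2$, or $d=4$ and
  $U$ is induced from $\Gamma'$.  This gives (c).  In type IV, $Q$
  extends to the quotient $2O$ of $\Gamma$.  Hence $U$ is such an
  extension, tensored with a real representation of a dihedral group if
  $P\neq1$, and $U$ is quaternionic.  In type VI, $U$ restricts to
  $Q\otimes\chi\oplus Q'\otimes\chi^{-1}$ with $Q'\not\cong Q$.  It is
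  therefore self-dual only if $P=1$, and then it is induced from the
  quaternionic representation $Q$.  This proves (b).
\end{proof}

\section{The Killing superalgebra}\label{sec:KSA}

\subsection{The brackets}

Let $(M^n,g)$ be a riemannian spin manifold with spinor bundle modelled
on $\fM$.  Let $\fk_0$ be the Lie algebra of Killing vector fields, and
$\fk_1$ the space of \textbf{Killing spinors}, the solutions of
$\nabla_X\varepsilon=\half X\cdot\varepsilon$.  Let
$\rho:\fso(TM)\to\Cl(TM)$ be the spin representation, so that
$[\rho(A),Y]=AY$, and put $A_X=-\nabla X$.  The remaining brackets of
$\fk(M)$ are
\[
  [X,\varepsilon]=\eL_X\varepsilon=\nabla_X\varepsilon+\rho(A_X)\varepsilon,
  \qquad
  g([\varepsilon_1,\varepsilon_2],Y)=\half(Y\cdot\varepsilon_1,\varepsilon_2).
\]
The second differs by a constant factor from the one written in
\cite{JMF}.  Such a factor does not affect the Jacobi identity.  Its sign
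chooses between the real forms $\fk_0\oplus\fk_1$ and
$\fk_0\oplus i\fk_1$, and ours gives the compact one.  The Jacobi
identity always holds when one of its arguments lies in $\fk_0$
\cite[\S3.4]{JMF}.

\subsection{The cone construction}

The connection $\eD_X=\nabla_X-\half X\cdot$ comes from a connection on
the extension of the spin structure to a principal $\Spin_N$-bundle.  It
is the spin connection of the cone $dr^2+r^2g$, restricted to $r=1$
\cite{Baer}.  Let $H\subset\Spin_N$ be its holonomy group.  The following
proposition is a form of the equivariance established in
\cite{JMFKilling}.

\begin{proposition}\label{prop:hol}
  The algebra $\fs_N^H$ is a subalgebra of $\fk(M)$ with odd part
  $\fk_1$, and it equals $\fk(M)$ if $M$ has constant curvature $1$.  In
  particular, $\fk(M)$ is a Lie algebra if and only if $\fs_N^H$ is, and
  $\fI(M)$ is the subalgebra of $\fs_N^H$ generated by $\fM^H$.
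\end{proposition}

\begin{proof}
  Killing spinors are the $\eD$-parallel spinors, so $\fk_1=\fM^H$.  The
  adjoint bundle $\eE\subset\Cl(TM)$ consists of the elements
  $\xi=\half X+\rho(A)$, and
  \[
    \eD_Y\xi=\half(\nabla_YX+AY)+\rho(\nabla_YA)-\tfrac14(YX-XY).
  \]
  If $\xi$ is parallel, then $A=A_X$ and $X$ is Killing.  This embeds
  $\fso_N^H$ in $\fk_0$.  In constant curvature $1$, the remaining
  equation $\rho(\nabla_YA_X)=\frac14(YX-XY)$ is Killing's identity,
  which holds for every Killing vector field.

  For parallel $\xi$ we have $\eL_X=\eD_X+\xi$.  So $\eL_X$ acts on
  parallel spinors as multiplication by $\xi$, and on parallel sections
  of $\eE$ as the commutator with $\xi$.  Finally, \eqref{eq:model} is
  $\Spin_N$-equivariant.  It therefore sends two Killing spinors to a
  parallel section of $\eE$, whose vector field is their bracket in
  $\fk(M)$.
\end{proof}

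\subsection{Constant curvature}\label{sec:cc}

A spherical space form with a spin structure is $S^n/\Gamma$, where
$\Gamma\subset\Spin_N$ maps isomorphically onto a subgroup of $\SO_N$
acting freely.  Then $H=\Gamma$ and $\fk(S^n/\Gamma)=\fs_N^\Gamma$.  The
same formula holds for the regular part of an orbifold $S^n/\Gamma$.
This part is connected, because the singular set has codimension at least
two.  If $\Gamma$ fixes a nonzero spinor, it maps injectively to $\SO_N$
automatically.

In fact, $\fs_N^H$ is a Killing superalgebra for every compact subgroup
$H\subset\Spin_N$.  Choose finitely many elements generating a dense
subgroup of $H$, and a small ball $\Omega\subset S^n$.  For each chosen
$h$, attach to $\Omega$ a thin tube around an immersed arc from $\Omega$
to $h\Omega$, gluing its far end to $\Omega$ by $h^{-1}$.  The result is
an open manifold of constant curvature $1$ with free fundamental group.
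The chosen elements define a spin structure on it and generate its
holonomy group.

\section{The Killing superalgebras of some quotients}\label{sec:ex}

In several examples $\Gamma$ acts on
$\HH^{a_1}\oplus\HH^{a_2}\oplus\cdots$ through inequivalent irreducible
free representations $\Gamma\to\Sp(1)$, one for each summand.  Then
$\fk_0=\fsp_{a_1}\oplus\fsp_{a_2}\oplus\cdots$.  We lift the action to
$\Spin_N$ through the groups $\Sp(1)$, and we may \textbf{twist} the lift
by multiplying it by a sign character.  We compute $\fk_1$ from
\eqref{eq:quat} and \eqref{eq:chiral}.

\subsection{$\fk(S^{15}/2I)\cong\fe_6$}

Let $2I$ act on $\HH^a\oplus\HH^b$ through its two representations $Q$
and $Q'$, with $a+b\in\{2,4\}$.  The modules $\Sym^lQ$ and $\Sym^lQ'$ are
irreducible and self-dual for $l\leq5$, and they are inequivalent for
$l=1,2$.  So only the terms with $l=0$ in both factors contribute
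invariants, and $\fk_1\otimes\CC=\Lambda_0^aE\otimes\Lambda_0^bE'$.
Cartan's list gives Table~\ref{tab:ico}.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{|*{6}{>{$}c<{$}|}}
    \hline
    (a,b)&(2,0)&(1,1)&(2,2)&(3,1)&(4,0)\\
    \hline
    \fk_0&\fsp_2&\fsp_1\oplus\fsp_1&\fsp_2\oplus\fsp_2&
    \fsp_3\oplus\fsp_1&\fsp_4\\
    \dim\fk_1&5&4&25&28&42\\
    \fk&\fsu_4&\fsp_2&\fso_{10}&\ff_4&\fe_6\\
    \hline
  \end{tabular}
  \vspace{8pt}
  \caption{Icosahedral quotients of $S^7$ and $S^{15}$.}
  \label{tab:ico}
\end{table}

\subsection{$\fk(S^{15}/\ZZ_3)\cong\fe_7\oplus\RR$}

Let $N=8$ or $16$.  Relative to the standard torus of $\Spin_N$, the
roots of $\fs_N$ are the roots $\pm L_i\pm L_j$ of $\fso_N$ and the
spinorial roots $\half(\pm1,\dots,\pm1)$ with an even number of minus
signs.  Let $q\in\ZZ^{N/2}$ have even sum and entries prime to $p$.  Then
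$\exp(2\pi q/p)$ has order $p$ in $\Spin_N$ and generates a group acting
freely.  The Killing superalgebra of the resulting lens space contains
the torus, and its roots are the $\alpha$ with
$\alpha\cdot q\equiv0\pmod p$.  This gives Table~\ref{tab:lens}.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{|*{6}{>{$}c<{$}|}}
    \hline
    N&p&q&\fk_0&\fk_1\otimes\CC&\fk\\
    \hline
    8&3&(1^4)&\fu_4&\Lambda^2\CC^4&\fso_7\oplus\RR\\
    16&3&(1^8)&\fu_8&\Lambda^4\CC^8&\fe_7\oplus\RR\\
    16&3&(1^7,-1)&\fu_8&\CC^8\oplus\text{dual}&\fsu_9\\
    16&4&(1^7,-3)&\fu_8&\Lambda^2\CC^8\oplus\text{dual}&\fso_{16}\\
    16&11&(1^7,-3)&\fu_7\oplus\fu_1&\Lambda^2\CC^7\oplus\text{dual}&
    \fso_{14}\oplus\RR\\
    16&11&(1^6,5,-3)&\fu_6\oplus\fu_1\oplus\fu_1&
    \Lambda^2\CC^6\oplus\text{dual}&\fso_{12}\oplus\RR^2\\
    \hline
  \end{tabular}
  \vspace{8pt}
  \caption{Lens spaces.  Exponents in $q$ denote repeated entries.}
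  \label{tab:lens}
\end{table}

In the first two rows, the spinorial roots which survive are those with
as many plus as minus signs.  In the third they are the $16$ with
$\alpha\cdot q=\pm3$, and in the fourth those with two or six minus
signs.  In the last two rows $|\alpha\cdot q|\leq8$, so $\alpha$ must be
orthogonal to $q$.  Up to overall sign, this means two plus signs among
the first seven entries followed by $-$, respectively two plus signs
among the first six followed by $++$.  In each row the centre of $\fk$
lies in $\fk_0$, and the Killing ideal is the simple summand.

\subsection{The series $\fsp_r$ and $\fsu_r$}\label{sec:series}

Let $D_k=\langle x,y\rangle\subset\Sp(1)$, with $x=e^{i\pi/k}$ and $y=j$,
be the binary dihedral group of order $4k$.  Let it act on $\HH^{a_t}$
through $x\mapsto x^{c_t}$, $y\mapsto y$, where the $c_t$ are distinct,
prime to $2k$, and lie between $0$ and $k$.  These representations are
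free and inequivalent.  The spinor module is the sum of the spaces
$\bigotimes_t\Lambda^{a_t-|\nu_t|}E_t$ over integer vectors $\nu$ with
$|\nu_t|\leq a_t$.  On such a space $x$ acts by
$\exp(i\pi\sum c_t\nu_t/k)$, and $y$ maps it to the space labelled by
$-\nu$.

Take $k$ even and twist by $\sigma(x)=-1$, $\sigma(y)=1$.  The invariant
spinors then consist of one copy of $\bigotimes_t\Lambda^{a_t-|\nu_t|}E_t$
for each pair $\pm\nu$ satisfying
\begin{equation}\label{eq:cong}
  \textstyle\sum_tc_t\nu_t\equiv k\pmod{2k}.
\end{equation}

For $r=2s\geq4$, choose a prime $c>2s$ and set
\[
  (a_1,a_2)=(s,s),\qquad(c_1,c_2)=(1,c),\qquad k=(s-1)(c+1).
\]
Since $|\nu_1+c\nu_2|\leq s(c+1)<3k$, the congruence says that
$\nu_1+c\nu_2=\pm k$.  Since $c>2s$, this forces $\nu=\pm(s-1,s-1)$.

For odd $r\geq3$, let $k>4r$ be a power of $2$ and set
\[
  (a_1,a_2,a_3)=(r-1,1,1),\qquad(c_1,c_2,c_3)=(1,\,2r+1,\,k-r+2).
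\]
Now $|\nu_1+c_2\nu_2|\leq3r<k$, so $\nu_3\neq0$.  If $\nu_3=1$, then
\eqref{eq:cong} becomes $\nu_1+c_2\nu_2=r-2$, which forces $\nu_2=0$.
Hence $\nu=\pm(r-2,0,1)$.

In both cases $8\mid N$ and $\fk_1\otimes\CC=E_1\otimes E_2$.  The inner
product on $\fsp_{a_1}\oplus\fsp_{a_2}$ is the restriction of an
invariant one on $\fsp_r\subset\fso_{4r}$.  Lemma~\ref{lem:rec} gives
$\fk\cong\fsp_r$ for even $r$, and $\fk\cong\fsp_r\oplus\fsp_1$ for odd
$r$.  The Killing ideal is $\fsp_r$.

Next choose an odd prime $\ell$ not dividing $k$.  Enlarge the group to
$D_k\times\ZZ_\ell$, where the generator of $\ZZ_\ell$ is
$\mathrm{diag}(e^{2\pi i/\ell},\dots,e^{2\pi i/\ell})$ in each
$\Sp(a_t)$.  The action is still free, because every element of prime
order lies in one of the two factors.  The centraliser of $\ZZ_\ell$ in
$\fsp_r$ is $\fu_r$, with even part $\fu_{a_1}\oplus\fu_{a_2}$.  So this
space form has Killing ideal $\fsu_r$, for any $r\geq3$.

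\subsection{Five more simple algebras}

\subsubsection*{The algebras $\fsu_8$ and $\fsu_{16}$}

These follow from Lemma~\ref{lem:rec} and the next lemma, since
$\Lambda^2_0E$ is the isotropy module of the pair
$\fsp_a\subset\fsu_{2a}$.

\begin{lemma}\label{lem:forms}
  Let $a\geq2$.  There is a finite nonabelian group $\Gamma\subset\Sp(1)$
  whose action on $\HH^a$, twisted by some sign character $\sigma$, has
  $\fS^\Gamma=\Lambda_0^2E$, if and only if $a\in\{2,4,8\}$.
\end{lemma}

\begin{proof}
  Let $F_l$ be the space of forms of degree $l$ in two variables $u,v$
  which transform by $\sigma$.  By \eqref{eq:quat}, we need
  $\dim F_{a-2}=1$ and $F_l=0$ for all other $l\leq a$.  If $\sigma$ is
  trivial, then $F_0\neq0$ and $a=2$, which is realised by $2I$.
  Otherwise $\Gamma$ is $2O$ or some $D_k$.

  The orbits of $2O$ on the projective line have $6$, $8$, $12$ or $24$
  points.  The form $uv(u^4-v^4)$ transforms by $\sigma$, whereas
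  $u^8+14u^4v^4+v^8$ is invariant.  So the condition holds exactly when
  $a=8$.

  For $D_k$ with $\sigma(x)=1$, the first nonzero space is
  $F_2=\CC uv$.  So $a=4$, and the condition holds if $k\geq3$.  If
  $\sigma(x)=-1$, the first nonzero space is $F_k$, which contains
  $u^k\pm v^k$.  But then $F_{k+2}$ contains $uv(u^k\mp v^k)$, so the
  condition fails.
\end{proof}

\subsubsection*{The algebra $\fso_8$}

Use the untwisted action of $D_{32}$ on $\HH\oplus\HH\oplus\HH\oplus\HH$
with $(c_1,\dots,c_4)=(1,3,9,27)$.  The only solution of
$\sum c_t\nu_t\equiv0\pmod{64}$ is $\nu=0$.  So
$\fk_1\otimes\CC=E_1\otimes E_2\otimes E_3\otimes E_4$, which is the
isotropy module of $\fso_4\oplus\fso_4\subset\fso_8$.

\subsubsection*{The algebra $\fsu_2$}

Let $\Gamma=\ZZ_{15}\rtimes\ZZ_8$, where the generator of $\ZZ_8$ acts by
multiplication by $2$.  Let $U=\CC^4$ be induced from a faithful
character of the normal subgroup $\ZZ_{30}$.  This subgroup contains all
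elements of prime order, so $U$ is free.  It is irreducible and has
$\det U=1$.  It is not self-dual, because $-1$ is not a power of $2$
modulo $15$.  Hence $\fk_0=\fu_1$ and, for the lift through $\SU(4)$,
$\fk_1\otimes\CC=\Lambda^0U\oplus\Lambda^4U$.  Thus
$\fk(S^7/\Gamma)\cong\fsu_2$.

\subsubsection*{The algebra $\fsu_3$}

Consider the homogeneous $3$-Sasakian $15$-manifold
$\widetilde M=\SU(5)/K$ over the grassmannian of planes in $\CC^5$.  Here
$K$ consists of the matrices $\mathrm{diag}(z,z,h)$ of determinant one
with $h\in\mathrm{U}(3)$, and the cone has holonomy $\Sp(4)$.  On a
compact $3$-Sasakian manifold of nonconstant curvature, the Killing
fields are the sum of the Reeb algebra $\fsp_1$ and the lifts of the
Killing fields of the base \cite{Tanno,BG}.  On $\widetilde M$ they
therefore form $\fsp_1\oplus\fsu_5$.

The clock and shift matrices generate a subgroup $\Gamma\cong\ZZ_5^2$ of
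$\mathrm{PU}(5)$.  Its nontrivial elements have five distinct
eigenvalues, so it acts freely on $\widetilde M$.  It fixes no nonzero
element of $\fsu_5$.  Thus $M=\Gamma\backslash\widetilde M$ is
$3$-Sasakian, with $H=\Sp(4)$ and $\fk_0=\fsp_1$.  By \eqref{eq:quat},
$\fk_1\otimes\CC=\Sym^4Q$.  So $\fk(M)=\fs_{16}^H\cong\fsu_3$.

\medskip

Together with the three spheres of \cite{JMF}, the examples so far prove
the existence statements in Theorems~\ref{thm:whole} and \ref{thm:ideal}.

\subsection{$\fg_2$ and the proof of Theorem~\ref{thm:all}}

Let $\Gamma=2I\times Q_8$ act on $\HH^3\oplus\HH$, with $2I\to\Sp(3)$ the
irreducible representation of degree six and $Q_8\subset\Sp(1)$.  The
centraliser is $\fsp_1\oplus\fsp_1$, with defining modules $Q$ and $Q'$.
In \eqref{eq:quat} for $\HH^3$, the centre of $2I$ acts by $-1$ on $E$
and $\Lambda_0^3E$, and $\Lambda_0^2E$ has no invariants by Schur's
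lemma.  Only $\Sym^3Q$ survives.  Likewise only $Q'$ survives for $\HH$.
So $\fk_1\otimes\CC=\Sym^3Q\otimes Q'$, and
\[
  \fk(S^{15}/\Gamma)\cong\fg_2 .
\]
If instead $\Gamma=Q_8$ acts on the second summand of
$\RR^{12}\oplus\HH$, then $\fk_0=\fso_{12}\oplus\fsp_1$ and
$\fk_1\otimes\CC$ is the tensor product of a half-spinor module with
$Q'$.  This orbifold has $\fk\cong\fe_7$.  We have already obtained
$\ff_4$, $\fe_6$ and $\fe_8$ from quotients of $S^{15}$.

For the classical algebras we use infinite groups, as allowed by
Section~\ref{sec:cc}.  For $1\leq l\leq a$, let $H=\Sp(1)\times\Sp(a-l)$
act on $\HH^a\oplus\HH^{a-l}$, with $\Sp(1)$ acting on both summands by
scalars.  The centraliser of $H$ is $\fsp_a$.  The $\Sp(a-l)$-invariant
spinors of the second summand form $\Sym^{a-l}Q$, so \eqref{eq:quat}
gives $\fS^H=\Lambda_0^lE$.

For $l=2$ we have $N=8(a-1)$, and Lemma~\ref{lem:rec} gives
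$\fs_N^H\cong\fsu_{2a}$.  The sum of two such representations with $l=1$
and $a=a_1,a_2$, under the product group, has $N=8(r-1)$ where
$r=a_1+a_2$.  It gives $\fsp_r$.  Finally, adjoin to $H$ the group $Q_8$,
embedded diagonally in $\Sp(a)$ or in $\Sp(a_1)\times\Sp(a_2)$.  Its
centraliser in $\fsu_{2a}$ is $\fsu_a$, with even part $\fso_a$.  Its
centraliser in $\fsp_r$ is $\fso_r$, with even part
$\fso_{a_1}\oplus\fso_{a_2}$.  The odd parts are nonzero, and
Theorem~\ref{thm:all} is proved.

\section{There are no other complete examples}\label{sec:no}

Let $M$ be complete, let $\fk_1\neq0$, and suppose that $\fk(M)$ is a Lie
algebra.  Let $\fg$ be a simple ideal of $\fI(M)$.  It is also an ideal
of the compact Lie algebra $\fs_N^H$.  If the grading involution does not
preserve $\fg$, then $\fso_N^H$ has an ideal isomorphic to $\fg$.  If it
does, then $\fg=\fg_0\oplus\fg_1$ is an irreducible symmetric pair and
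$\fg_0$ is an ideal of $\fso_N^H$.  Here $\fg_1\neq0$ because $\fk_1$
generates $\fI(M)$.

\subsection{Reduction to space forms}

A manifold with a Killing spinor is Einstein with positive scalar
curvature, so the universal cover of $M$ is compact.  By Gallot's theorem
\cite{Gallot}, its cone is flat or has irreducible holonomy.  In the
second case Schur's lemma shows that $\fso_N^H$ is $0$, $\fu_1$ or
$\fsp_1$.  Then $\fg$ is $\fsu_2$ or $\fsu_3$.

So we may assume that $M=S^n/\Gamma$.  If $|\Gamma|\leq2$, then
$\fk_0=\fso_N$ and $\fk_1=\fM$.  In that case $\fk(M)=\fs_N$ is $\fso_9$,
$\ff_4$ or $\fe_8$.  From now on $|\Gamma|>2$.

\subsection{Weights}

By Lemma~\ref{lem:free}, $\RR^N$ is the real space underlying
\[
  V=U_1\oplus\dots\oplus U_m,\qquad N=2dm,
\]
where the $U_i$ are irreducible free complex representations of the same
degree $d$.  We arrange that summands which are isomorphic over $\RR$ are
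equal and adjacent, with multiplicities $a_1,a_2,\dots$.  Then
$\fk_0=\bigoplus\fu_{a_t}$ in the \textbf{complex case}, and
$\fk_0=\bigoplus\fsp_{a_t}$ in the \textbf{quaternionic case}.

The imaginary scalars on the $U_i$ form a Cartan subalgebra $\ft$ of
$\fk_0$.  As the $U_i$ have equal dimension, we can rescale the inner
product so that their weights $L_1,\dots,L_m$ are orthonormal.  The roots
of $\fk_0$ have the form $L_i-L_j$ in the complex case, and
$\pm L_i\pm L_j$, $\pm2L_i$ in the quaternionic case.  Consequently:
\begin{equation}\label{eq:types}
  \parbox{0.8\textwidth}{the simple ideals of $\fk_0$ are all of type
    $\fsu$ or all of type $\fsp$, and their long roots all have the same
    length.}
\end{equation}
By \eqref{eq:unitary}, the space of weight $\mu=\sum\mu_iL_i$ in $\fS$ is
\begin{equation}\label{eq:weights}
  \textstyle\bigotimes_i\Lambda^{\mu_i+d/2}U_i,\qquad
  \mu_i\in\ZZ+\tfrac d2,\quad|\mu_i|\leq\tfrac d2 .
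\end{equation}

The next lemma is the main obstruction.  It shows that certain short
weights cannot occur in $\fk_1$ without a long one.

\begin{lemma}\label{lem:long}
  Suppose that $a_1\geq2$ and that $\fk_1\otimes\CC$ has a weight of
  multiplicity one.  In the complex case, suppose also that $L_1+L_2$ or
  $2L_1$ is a weight of $\fk_1\otimes\CC$.  Then $8\mid N$, the centre of
  $\Gamma$ has order $2$, and
  $\fk_1\otimes\CC=(\sigma\otimes\Lambda V)^\Gamma$ for a sign character
  $\sigma$.  Moreover, either we are in the quaternionic case with $d=2$,
  or $4\mid d$ and
  \[
    \kappa=\bigl(\tfrac d2-1,\ 1-\tfrac d2,\ -\tfrac d2,\dots,-\tfrac d2\bigr)
  \]
  is a weight of $\fk_1\otimes\CC$.  In the latter case
  $|\kappa|^2\geq6$ if $m\geq3$.
\end{lemma}

\begin{proof}
  The degree $d$ is even: in the quaternionic case this is automatic, and
  in the complex case it follows from \eqref{eq:weights}.  So $4\mid N$
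  and $\Gamma$ contains a central involution.  If $N\equiv4\pmod8$, every
  weight of $\fk_1\otimes\CC$ has even multiplicity.  Hence $8\mid N$.

  In the quaternionic case the centre $Z$ acts by real scalars, so
  $|Z|=2$.  In the complex case, let $z$ generate $Z$ and act on $U_i$ by
  $z_i$.  By \eqref{eq:unitary} it acts on the space of weight $\mu$ by
  $\pm\prod z_i^{\mu_i}$.  For $\mu=L_1+L_2$ or $2L_1$ this is
  $\pm z_1^2$, and it must equal $1$.  So $|Z|$ divides $4$.

  Suppose that $|Z|=4$, and take $z=b^d$ as in Lemma~\ref{lem:free}(d).
  Applying \eqref{eq:unitary} to $b$ and taking the $d$th power, we find
  that $z$ acts on the same weight space by
  \[
    \prod_i(-z_i)^{-d/2}z_i^{\mu_i+d/2}=(-1)^{N/4}z_1^2=-1 .
  \]
  This is a contradiction.  So $|Z|=2$ in both cases.

  By Lemma~\ref{lem:free}(c), every $U_i$ has trivial determinant.  Hence
  $\Gamma$ acts on $\fS$ as on $\sigma\otimes\Lambda V$ for some sign
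  character $\sigma$, and \eqref{eq:chiral} applies.  If $d=2$, then
  $\Gamma\subset\SU(2)$ and we are in the quaternionic case.  Otherwise
  $4\mid d$.  The space of weight $\kappa$ is then
  \[
    \sigma\otimes\Lambda^{d-1}U_1\otimes U_2\cong
    U_1^*\otimes(U_1\otimes\sigma),
  \]
  which contains an invariant because $U_1\otimes\sigma\cong U_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ideal}}

Suppose that $\fg$ is one of the excluded algebras.  By \eqref{eq:types}
it is not isomorphic to an ideal of $\fk_0$.  So $\fg=\fg_0\oplus\fg_1$
with $\fg_0$ an ideal of $\fk_0$, and Cartan's list leaves three cases.

If $\fg=\fg_2$, then $\fg_0=\fsu_2\oplus\fsu_2$, and the squared lengths
of the roots of the two summands have ratio $3$.  This contradicts
\eqref{eq:types}.

Next let $\fg=\fso_r$ and $\fg_0=\fso_p\oplus\fso_q$, with $p\geq q$ and
$p+q=r$.  Then $p\geq6$, and \eqref{eq:types} forces $p=6$.  As $r\geq11$
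and $r\neq12$, we get $q=5$.  But $\fso_6\oplus\fso_5=\fsu_4\oplus\fsp_2$
also contradicts \eqref{eq:types}.

Finally let $\fg=\fso_{2a}$ and $\fg_0\cong\fu_a$, with $a\geq9$.  We are
in the complex case, and we may assume that $a_1=a$.  As an
$\fsu_a$-module, $\fg_1\otimes\CC$ is $\Lambda^2\CC^a$ plus its dual.
The ideal of $\fk$ orthogonal to $\fg$ commutes with $\fg$.  So the
weights of $\ft$ on $\fg_1\otimes\CC$ are roots of $\fg$, and have
squared length $|L_1-L_2|^2=2$.  For the same reason, any weight of
$\fk_1\otimes\CC$ which is not orthogonal to the roots of $\fsu_a$ occurs
only in $\fg_1\otimes\CC$, and has multiplicity one.

The highest weight of $\Lambda^2\CC^a$ has the form
\[
  \mu=(c+1,c+1,c,\dots,c;\ \mu_{a+1},\dots,\mu_m).
\]
If $d$ were odd, \eqref{eq:weights} would give $|\mu|^2\geq m/4>2$.  So
$d$ is even and $c$ is an integer.  Then $|\mu|^2=2$ forces
$\mu=L_1+L_2$.  By Lemma~\ref{lem:long}, $\kappa$ is a weight of
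$\fk_1\otimes\CC$.  It is not orthogonal to $L_1-L_3$, so it is a root of
$\fg$.  This is impossible, because $|\kappa|^2\geq6$.  \qed

\subsection{Proof of Theorem~\ref{thm:whole}}

Now suppose that $\fk(M)$ is simple, so that $\fk(M)=\fI(M)=\fg$ and
$\fk_0=\fg_0$.  In view of Theorem~\ref{thm:ideal}, we must exclude
\[
  \fe_7,\quad\fso_7,\quad\fso_{12},\quad\fso_{14},\quad
  \fsp_r\ (r\geq3\text{ odd}),\quad\fsu_r\ (r\geq5,\ r\neq8,9,16).
\]

\subsubsection*{The complex case}

The centre of $\fg_0$ has dimension at most one, so $\fk_0=\fu_a$ and
$m=a$.  Among the algebras to be excluded, Cartan's list leaves
$\fsu_{a+1}$ with $a\geq4$, $\fso_{2a}$ with $a=6,7$, and $\fsp_a$ with
$a\geq3$ odd.  In these cases $\fg$ has a root
\[
  \mu=\mu_0+c(1,\dots,1),\qquad 2c\in\ZZ,
\]
which is a weight of $\fk_1\otimes\CC$, with $\mu_0=L_1$, $L_1+L_2$ and
$2L_1$ respectively.  Comparing with the root $L_1-L_2$ shows that
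$|\mu|^2=2$, $2$ and $4$ respectively.

In the first case $ac^2+2c=1$.  The only solution with $a\geq4$ is $a=8$,
$c=-\half$, which gives $\fsu_9$.  In the other two cases $ac^2+4c=0$.
Since $a$ does not divide $8$, we have $c=0$.  Then Lemma~\ref{lem:long}
gives a weight of squared length at least $6$, whereas the roots of $\fg$
have squared length at most $4$.

\subsubsection*{The quaternionic case}

Now $\fg_0$ is a sum of algebras $\fsp_{a_t}$ whose long roots have equal
length.  This rules out $\fe_7$, $\fso_{12}$ and $\fso_{14}$.  It also
rules out $\fso_7$, since the roots of $\fso_3$ are short in
$\fso_4\oplus\fso_3\subset\fso_7$.  Three kinds of pair remain.  In each,
$\fk_1\otimes\CC$ is irreducible and we may assume that $a_1\geq2$, so
Lemma~\ref{lem:long} applies.

\emph{The pair $\fsp_p\oplus\fsp_q\subset\fsp_r$, with $r=p+q\geq3$ odd.}
Here $m=r$, so $8\mid N$ forces $4\mid d$.  Then $\kappa$ is a weight,
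although all weights of $E_1\otimes E_2$ have squared length $2$.

\emph{The pair $\fsp_a\subset\fsu_{2a}$, with $a\geq3$.}  The weights of
$\Lambda_0^2E$ have squared length at most $2$, so $d=2$.  Then
$\Gamma\subset\Sp(1)$ acts diagonally on $\HH^a$, and
Lemma~\ref{lem:forms} gives $a=4$ or $8$.

\emph{The pair $\fsp_2\cong\fso_5\subset\fsu_5$.}  Here $V=U\oplus U$,
and $\fk_1\otimes\CC$ is the $14$-dimensional module with highest weight
$(2,2)$.  Its zero weight has multiplicity $2$.  By \eqref{eq:weights} we
have $d\geq4$.  Since $\kappa$ is a weight and $4\mid d$, we get $d=4$.
The space of weight $(2,2)$ in $\sigma\otimes\Lambda V$ is the line
$\sigma$, so $\sigma$ is trivial.  The zero weight therefore has
multiplicity $\dim\End_\Gamma(\Lambda^2U)$.

By Lemma~\ref{lem:free}(c), $U$ is induced from a subgroup of index two.
Hence $\Lambda^2U$ is a sum of submodules of dimensions $2$ and $4$.  It
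also contains an invariant line, because $U$ is quaternionic.  So it has
at least three irreducible summands, and the multiplicity is at least
$3$.  This contradiction completes the proof.  \qed

\section{Conclusion}\label{sec:conc}

All five exceptional Lie algebras can be constructed from Killing spinors
and isometries alone.  For $\fe_6$ and $\fe_7$ the R-symmetries are
replaced by a fundamental group, and for $\fg_2$ one must give up
completeness.  Some such change is necessary: by the first step of
Section~\ref{sec:no}, complete simply connected manifolds yield no simple
algebras other than $\fsu_2$, $\fsu_3$ and the three found in \cite{JMF}.

The following questions are not settled here.
\begin{itemize}
\item \emph{Which direct sums occur?}  Theorem~\ref{thm:ideal} determines
  the possible simple summands of a Killing ideal on a complete manifold,
  but not which of them can appear together.
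\item \emph{Other signatures.}  Our obstructions rely on Gallot's theorem
  and on the finiteness of the fundamental group.  Indefinite metrics,
  and the Lie superalgebras they produce, need different methods.
\item \emph{A structure with automorphism group $E_8$.}  The question
  from \cite{JMF} of finding such a structure on $S^{15}$ is left open.
  An answer which passes to quotients would also describe the other four
  exceptional groups.
\end{itemize}

\end{document}
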